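\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\eps}{\varepsilon}
\newcommand{\PL}{\Delta_{\mathrm{PL}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\IM}{IM}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arsinh}{arsinh}

\title[The minimal distance problem beyond the exponent]
{The minimal distance problem beyond the exponent, and in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

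\begin{document}

\begin{abstract}
Let $\PL(n)$ be the supremum of $\min_{i\ne j}\dist(p_i,\ell_j)$ over points
$p_1,\dots,p_n\in[0,1]^2$ and lines $\ell_i\ni p_i$. Theorems of
Cohen--Pohoata--Zakharov and Pohoata give $\PL(n)=n^{-2/3+o(1)}$. We sharpen both:
\[
 n^{-2/3}e^{-C\sqrt{\log n}}\le \PL(n)\le Cn^{-2/3}(\log n)^{2/3}.
\]
The upper bound has a short proof based on one positive semidefinite kernel.
It gives the bound $O(n^{-7/6}(\log n)^{2/3})$ for Heilbronn's triangle problem.
The lower bound extends to every dimension: we construct
$\delta^{-d+1/d+o(1)}$ point--line pairs in $[0,1]^d$ with separation $\delta$.
For $d\ge3$ this improves the known constructions by a power of $\delta$.
The analogous lower bound holds for induced point--line matchings in $\F_q^d$,
for every prime $q$.
\end{abstract}

\maketitle

\section{Introduction}

Call pairs $(p_1,\ell_1),\dots,(p_n,\ell_n)$ a \emph{$\delta$-separated
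configuration} in $[0,1]^d$ if $p_i\in[0,1]^d$, each $\ell_i$ is a line through
$p_i$, and $\dist(p_i,\ell_j)\ge\delta$ for all $i\ne j$. Let $N_d(\delta)$ be
the largest size of such a configuration. The minimal distance problem asks for
$N_2(\delta)$, or equivalently for
\[
 \PL(n)=\sup\{\delta: N_2(\delta)\ge n\}.
\]
The finite field analogue of $N_d(\delta)$ is $\IM(d,q)$, the largest $n$ for
which there are points $p_1,\dots,p_n$ and lines $\ell_1,\dots,\ell_n$ in
$\F_q^d$ with $p_i\in\ell_j$ if and only if $i=j$.

\subsection{Previous results}

\emph{The plane.} Cohen, Pohoata and Zakharov \cite{CPZ} proved
$\PL(n)\le n^{-2/3+o(1)}$ by a multiscale argument. They deduced the best known
upper bound for Heilbronn's problem: any $n$ points in the unit square span a
triangle of area at most $n^{-7/6+o(1)}$. After constructions by Logunov and
Zakharov \cite{LZ} and by Hunter, Pohoata, Verstra\"ete and Zhang \cite{HPVZ},
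Pohoata \cite{Po} proved that $\PL(n)\ge n^{-2/3-\eps}$ for every fixed $\eps>0$
and all $n\ge n_0(\eps)$. So the exponent $2/3$ is correct, and what remains is
the size of the factor $n^{o(1)}$. Neither theorem is stated with a rate.

\emph{Higher dimensions.} Stacking translates of Pohoata's configuration gives
$N_d(\delta)\ge\delta^{-d+1/2+o(1)}$. For large $d$, the paper \cite{HPVZ} gives
$N_d(\delta)\gtrsim_d\delta^{-d+\eps_d}$ with $\eps_d=O(1/\log d)$. Maldague,
Wang and Zakharov \cite{MWZ} proved $N_3(\delta)\lesssim\delta^{-3+\gamma}$ for
some $\gamma>0$. The question of a higher-dimensional version of Pohoata's
theorem is raised at the end of \cite{Po}.

\emph{Finite fields.} One always has $\IM(2,q)\le q^{3/2}+q$ (see \cite{HPVZ}).
Pohoata \cite{Po} proved $\IM(2,q)\gtrsim_\eps q^{3/2-\eps}$ for a set of primes
of positive density depending on $\eps$. For all primes, \cite{HPVZ} gives
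$\IM(d,q)\gtrsim_d q^{d-\eps_d}$ with $\eps_d=O(1/\log d)$. The same paper gives
$\IM(d,q)\gtrsim_d q^{d-1/d}$ when $q$ is the $d$th power of a prime.

\subsection{New results}

Throughout, $c$ and $C$ are positive absolute constants and $C_d$ depends only
on $d$. Their values may change from line to line.

\begin{theorem}\label{thm:plane}
For all $n\ge2$,
\[
 n^{-2/3}\exp\bigl(-C\sqrt{\log n}\bigr)\le\PL(n)\le Cn^{-2/3}(\log n)^{2/3}.
\]
\end{theorem}

The first inequality sharpens the main theorem of \cite{Po}, and the second
sharpens the bound of \cite{CPZ}.

\begin{corollary}\label{cor:heilbronn}
Among any $n\ge3$ points in the unit square, there are three that span a
triangle of area at most $Cn^{-7/6}(\log n)^{2/3}$.
\end{corollary}

Theorem~\ref{thm:plane} follows from the next two theorems.

\begin{theorem}\label{thm:upper}
For $0<\delta\le1/2$ we have $N_2(\delta)\le C\delta^{-3/2}\log(1/\delta)$.
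\end{theorem}

\begin{theorem}\label{thm:lower}
Let $d\ge2$. For every $0<\delta\le1/2$ and every prime $q$,
\begin{align*}
 N_d(\delta)&\ge\delta^{-(d-1/d)}\exp\bigl(-C_d\sqrt{\log(1/\delta)}\bigr),\\
 \IM(d,q)&\ge q^{\,d-1/d}\exp\bigl(-C_d\sqrt{\log q}\bigr).
\end{align*}
\end{theorem}

In dimension three the exponent rises from $5/2$ to $8/3$, so the constant
$\gamma$ of \cite{MWZ} is at most $1/3$. In large dimension the deficit
$O(1/\log d)$ drops to $1/d$. In the plane we obtain $\IM(2,q)=q^{3/2-o(1)}$ as
$q\to\infty$ through all primes.

\subsection{Methods and credit}

The proof of Theorem~\ref{thm:upper} is self-contained and uses no induction on
scales. It is a positivity argument in the spirit of Delsarte's linear
programming method, and it uses the one-dimensional test function of Cohn and
Elkies \cite{CE}. The key step is Lemma~\ref{lem:kernel}. That lemma was
suggested by the positivity of the symmetrised product
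$|P|^a|Q|^b+|Q|^b|P|^a$ of momentum and position operators, proved by Chen and
Siedentop \cite{CS} following Lieb. We need a truncated inverse-power form of
the one-dimensional endpoint $a=b=1/2$, and we prove it directly.

The proof of Theorem~\ref{thm:lower} builds on the parabola identity of
\cite{HPVZ} and on the trace and norm argument of \cite{Po}, where the use of
the trace-zero lattice is credited to GPT-5.6 Pro. We add two ingredients.
First, we take the $d-1$ slopes of the line through a point to be the base-$L$
digits of its first coordinate. This produces the exponent $d-1/d$. Second, we
let the degree of the number field grow like the dimension in Behrend's
construction \cite{Be}, along a class field tower in which a prime above $q$
splits. Towers of this kind were used in the disproof of the unit distance
conjecture (see \cite{Al}).

\section{The upper bound}

\subsection{A positive semidefinite kernel}

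We call a bounded real symmetric Borel kernel $F$ \emph{positive semidefinite}
if $\iint F(s,t)\,d\nu(s)\,d\bar\nu(t)\ge0$ for every finite complex measure
$\nu$.

We use P\'olya's criterion: \emph{if $f\in C^2[0,\infty)$ is convex and tends to
$0$ at infinity, then $f(|u-v|)$ is a positive semidefinite kernel on $\R$.}
Indeed,
\[
 f(|u-v|)=\int_0^\infty(r-|u-v|)_+\,f''(r)\,dr,
\]
and $(r-|u-v|)_+$ is the inner product in $L^2(\R)$ of the indicator functions
of $[u,u+r]$ and $[v,v+r]$.

For $\eps>0$ and $s,t\in\R\setminus\{0\}$, put
\[
 A_\eps(s,t)=\frac1{\sqrt{|s|\,\bigl(|s-t|+\eps|s|\bigr)}}.
\]

\begin{lemma}\label{lem:kernel}
For $0<\eps\le1/4$, the kernel
\[
 F_\eps(s,t)=|st|^{1/2}\bigl(A_\eps(s,t)+A_\eps(t,s)\bigr)-1
\]
is bounded and positive semidefinite on $\R\setminus\{0\}$.
\end{lemma}

\begin{proof}
Put $u=\bigl|\frac12\log|s|-\frac12\log|t|\bigr|$ and $z=e^{-u}\in(0,1]$. If
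$|t|\le|s|$, then $|t|=z^2|s|$ and $|s-t|=(1\mp z^2)|s|$, with the upper sign
when $st>0$ and the lower sign when $st<0$. By symmetry, in all cases
$F_\eps(s,t)=f_\pm(u)$, where
\begin{gather*}
 f_\pm=a_\pm+b_\pm-1,\qquad
 a_\pm=\frac{z}{\sqrt{1+\eps\mp z^2}},\\
 b_\pm=\frac1{\sqrt{1-w_\pm}},\qquad
 w_\pm=(\pm1-\eps)z^2 .
\end{gather*}
The functions $f_\pm$ are smooth on $[0,\infty)$ and tend to $0$ as
$u\to\infty$. In particular they are bounded. We have
\[
 F_\eps(s,t)=\tfrac12(f_++f_-)(u)+\tfrac12\sgn(s)\sgn(t)\,(f_+-f_-)(u).
\]
By P\'olya's criterion in the variable $\frac12\log|s|$, it suffices to show
that $f_++f_-$ and $f_+-f_-$ are convex. Primes below denote derivatives in $u$.

The binomial series gives
\[
 a_\pm=\sum_{j\ge0}(\pm1)^jc_j\,e^{-(2j+1)u},\qquad
 c_j=\binom{2j}{j}4^{-j}(1+\eps)^{-j-1/2}>0 .
\]
The coefficients decay geometrically, so we may differentiate termwise:
\begin{equation}\label{eq:a}
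 a_+''-a_-''\ge0,\qquad a_+''+a_-''\ge2c_0z\ge z .
\end{equation}
Next, $w_\pm'=-2w_\pm$, so $b_\pm'=-w_\pm(1-w_\pm)^{-3/2}$ and
\[
 b_\pm''=w_\pm(2+w_\pm)(1-w_\pm)^{-5/2}.
\]
Since $0<w_+<1$, we have $b_+''\ge2w_+>0$. Since $-5/4\le w_-<0$, we have
$2w_-\le b_-''\le0$. Hence
\begin{equation}\label{eq:b}
 b_+''-b_-''\ge0,\qquad b_+''+b_-''\ge2(w_++w_-)=-4\eps z^2\ge-z .
\end{equation}
Adding \eqref{eq:a} and \eqref{eq:b} gives $f_+''-f_-''\ge0$ and
$f_+''+f_-''\ge0$.
\end{proof}

\subsection{An oscillatory integral}

For $\eta>0$ and nonzero real numbers $X,\Theta$, put
\[
 g_X(\tau)=\frac1{\sqrt{\tau(|X|+\eta\tau)}}\quad(\tau>0),\qquad
 \Psi_\eta(X,\Theta)=\arsinh\sqrt{\frac{\eta}{|X\Theta|}} .
\]

\begin{lemma}\label{lem:osc}
The integrals $\int_0^Tg_X(\tau)e^{i\Theta\tau}\,d\tau$ converge as
$T\to\infty$, and they all have modulus at most $6\eta^{-1/2}\Psi_\eta(X,\Theta)$.
Moreover, the real part of the limit,
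$\kappa_\eta(X,\Theta)=\int_0^\infty g_X(\tau)\cos(\Theta\tau)\,d\tau$, satisfies
\[
 0\le\kappa_\eta(X,\Theta)\le6\eta^{-1/2}\Psi_\eta(X,\Theta).
\]
\end{lemma}

\begin{proof}
The function $g=g_X$ decreases to $0$. It is convex, being a product of two
positive decreasing convex functions. Integration by parts gives
\[
 \Bigl|\int_a^Tg(\tau)e^{i\Theta\tau}\,d\tau\Bigr|\le\frac{2g(a)}{|\Theta|}
 \qquad(0<a<T),
\]
which proves convergence. Take $a=1/|\Theta|$ and use $ag(a)\le\int_0^ag$. We
find that for every $T>0$,
\[
 \Bigl|\int_0^Tg(\tau)e^{i\Theta\tau}\,d\tau\Bigr|
 \le3\int_0^{1/|\Theta|}g(\tau)\,d\tau=6\eta^{-1/2}\Psi_\eta(X,\Theta).
\]
The last integral is evaluated by substituting $\tau=|X|v^2/\eta$.

To see that $\kappa_\eta\ge0$, split the integral into full periods of the
cosine. Each period contributes a nonnegative amount, because an integrable
convex function $G$ on $(0,2\pi)$ satisfies
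\[
 \int_0^{2\pi}G(v)\cos v\,dv
 =\int_0^{\pi/2}\bigl[G(v)-G(\pi-v)-G(\pi+v)+G(2\pi-v)\bigr]\cos v\,dv\ge0.
 \qedhere
\]
\end{proof}

\subsection{A weighted incidence inequality}

A triple $\omega=(x,y,\theta)$ encodes the point $(x,y)$ together with the line
of slope $\theta$ through it. This line is the graph of
$\ell_\omega(\xi)=y+\theta(\xi-x)$. For two triples $\omega,\omega'$ write
\[
 X=x-x',\qquad \Theta=\theta-\theta',\qquad D=y-y'-\theta'(x-x').
\]
Thus $|D|$ is the vertical distance from the point of $\omega$ to the line of
$\omega'$, and
\begin{equation}\label{eq:phase}
 \ell_\omega(\xi)-\ell_{\omega'}(\xi)=D+\Theta\,(\xi-x).
\end{equation}

\begin{proposition}\label{prop:incidence}
Let $0<\eta\le1$. Let $\mu$ be a nonnegative measure on $[-2,2]^3$ with bounded
density and total mass $M$. Then
\[
 \iint_{|D|\le8\pi\eta}\Psi_\eta(X,\Theta)\,d\mu(\omega)\,d\mu(\omega')
 \ge c\,\eta^{3/2}M^2 .
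\]
\end{proposition}

The constant $c$ is absolute. The bound on the density is used only to justify
exchanges of limits.

\begin{proof}
Note that $X\Theta\ne0$ almost everywhere, and that
$\Psi_\eta\le\eta^{1/2}|X\Theta|^{-1/2}$ is integrable with respect to
$\mu\times\mu$. Put $\Lambda=1/(4\eta)$.

\emph{Step 1: positivity on each vertical line.} Fix $0<\lambda\le\Lambda$ and
set $\eps=\lambda\eta\le1/4$. For $\xi\in\R$ put
\[
 S_\lambda(\xi)=\int|\xi-x|^{-1/2}e^{i\lambda\ell_\omega(\xi)}\,d\mu(\omega).
\]
The complex measure $|\xi-x|^{-1/2}e^{i\lambda\ell_\omega(\xi)}\,d\mu(\omega)$
is finite. Apply Lemma~\ref{lem:kernel} to its image under
$\omega\mapsto\xi-x$. The two terms containing $A_\eps$ are complex conjugates,
as one sees by exchanging $\omega$ and $\omega'$. Therefore
\begin{equation}\label{eq:vertical}
 2\operatorname{Re}\iint A_\eps(\xi-x,\xi-x')\,
 e^{i\lambda(\ell_\omega(\xi)-\ell_{\omega'}(\xi))}\,d\mu\,d\mu
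 \ge|S_\lambda(\xi)|^2 .
\end{equation}

\emph{Step 2: integration over the vertical lines.} Integrate
\eqref{eq:vertical} over $-T\le\xi\le T$, where $T\ge4$. Fubini's theorem
applies because $A_\eps(\xi-x,\xi-x')\le|\xi-x|^{-1/2}|X|^{-1/2}$. By
\eqref{eq:phase} and the substitution $\tau=\lambda(\xi-x)$,
\begin{multline*}
 \int_{-T}^TA_\eps(\xi-x,\xi-x')\,
 e^{i\lambda(\ell_\omega(\xi)-\ell_{\omega'}(\xi))}\,d\xi\\
 =\lambda^{-1/2}e^{i\lambda D}
 \int_{-\lambda(T+x)}^{\lambda(T-x)}g_X(|\tau|)\,e^{i\Theta\tau}\,d\tau .
\end{multline*}
By Lemma~\ref{lem:osc}, the last integral has modulus at most
$12\eta^{-1/2}\Psi_\eta$ and tends to $2\kappa_\eta(X,\Theta)$ as $T\to\infty$.
Dominated convergence gives
\begin{equation}\label{eq:frequency}
 4\iint\kappa_\eta(X,\Theta)\cos(\lambda D)\,d\mu\,d\mu
 \ge\lambda^{1/2}\int_3^4|S_\lambda(\xi)|^2\,d\xi
 \qquad(0<\lambda\le\Lambda).
\end{equation}
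The choice $\eps=\lambda\eta$ has made the weight $\kappa_\eta$ independent of
$\lambda$.

The right side of \eqref{eq:frequency} is always nonnegative, and for small
$\lambda$ we can say more. If $3\le\xi\le4$ and $\omega\in[-2,2]^3$, then
$1\le\xi-x\le6$ and $|\ell_\omega(\xi)|\le14$. Since $\cos1>1/2$, taking the
real part of $S_\lambda$ gives
\begin{equation}\label{eq:low}
 |S_\lambda(\xi)|^2\ge M^2/24\qquad(0<\lambda\le1/14,\ \ 3\le\xi\le4).
\end{equation}

\emph{Step 3: integration over the frequencies.} Let
\[
 W(r)=1-r+\frac{\sin2\pi r}{2\pi}\qquad(0\le r\le1).
\]
This function is nonincreasing, with $W(1/2)=1/2$ and $W(1)=0$. Direct
integration gives
\[
 \varphi(v):=\int_0^1W(r)\cos(rv)\,dr
 =\frac{1-\cos v}{v^2}+\frac{1-\cos v}{4\pi^2-v^2}
 =\frac{4\pi^2(1-\cos v)}{v^2(4\pi^2-v^2)},
\]
where the singularities are removable. So $\varphi(v)\le0$ for $|v|\ge2\pi$.
Also $\varphi\le\int_0^1W=1/2$ everywhere.

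Multiply \eqref{eq:frequency} by $W(\lambda/\Lambda)\ge0$ and integrate over
$0<\lambda\le\Lambda$. Since $\Lambda\ge1/4$, we have $W(\lambda/\Lambda)\ge1/2$
for $\lambda\le1/14$. Hence \eqref{eq:low} gives
\[
 \frac1\eta\iint\kappa_\eta(X,\Theta)\,
 \varphi\Bigl(\frac{D}{4\eta}\Bigr)\,d\mu\,d\mu\ge cM^2 .
\]
As $\kappa_\eta\ge0$, the integrand is nonpositive where $|D|>8\pi\eta$.
Elsewhere it is at most $3\eta^{-1/2}\Psi_\eta$, by Lemma~\ref{lem:osc}. The
proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take a $\delta$-separated configuration of size $n$ in $[0,1]^2$. After
exchanging the coordinates if necessary, $M\ge n/2$ of its lines have slope in
$[-1,1]$. Encode these pairs as
$\omega_1,\dots,\omega_M\in[0,1]^2\times[-1,1]$. Vertical distance is at least
Euclidean distance, so $|D(\omega_i,\omega_j)|\ge\delta$ for $i\ne j$.

Put $\eta=\delta/40$. Let $\mu_i$ be the uniform probability measure on the cube
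$U_i=\omega_i+[0,\eta]^3$, and let $\mu=\sum_i\mu_i$. Moving $\omega_i$ within
$U_i$ and $\omega_j$ within $U_j$ changes $y-y'$ by at most $\eta$, and changes
$\theta'(x-x')$ by at most $3\eta$. So $|D|\ge36\eta>8\pi\eta$ on
$U_i\times U_j$ whenever $i\ne j$. Only the terms $\mu_i\times\mu_i$ therefore
contribute in Proposition~\ref{prop:incidence}.

Under $\mu_i\times\mu_i$ we have $X=\eta V_1$ and $\Theta=\eta V_2$, where $V_1$
and $V_2$ take values in $[-1,1]$ and have densities at most $1$. Since
$\arsinh t\le\log(3t)$ for $t\ge1$,
\[
 \iint\Psi_\eta\,d\mu_i\,d\mu_i
 \le\mathbb E\log\frac{3}{\sqrt{\eta|V_1V_2|}}
 \le\frac12\log\frac1\eta+C .
\]
Thus $c\eta^{3/2}M^2\le M\bigl(\frac12\log(1/\eta)+C\bigr)$, and so
$n\le2M\le C\delta^{-3/2}\log(1/\delta)$.
\end{proof}

\section{The lower bound}

\subsection{The number fields}

For a pro-$2$ group $G$, let $g(G)$ and $r(G)$ be the numbers of generators and
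relations in a minimal presentation. We use two classical theorems, both of
which can be found in \cite[Chapters 7 and 11]{Ko}.
\begin{itemize}
\item (Golod--Shafarevich.) If $G$ is a nontrivial finite $2$-group, then
$r(G)>g(G)^2/4$.
\item (Shafarevich.) Let $K_0$ be a real quadratic field. Let $G$ be the Galois
group of the maximal totally real pro-$2$ extension of $K_0$ that is unramified
at all finite primes. Then $g(G)$ is finite and $r(G)\le g(G)+2$.
\end{itemize}
The next proof uses the standard device of killing a Frobenius element
(see \cite{HMR}).

\begin{lemma}\label{lem:fields}
There are absolute constants $\rho\ge1$ and $q_0$ with the following property.
For every prime $q>q_0$ and every power of two $m\ge2$, there is a totally real
field $K$ of degree $m$ with $\disc K\le\rho^{2m}$, and a prime ideal
$\mathfrak q\subset\OK$ with $\OK/\mathfrak q\cong\F_q$.
\end{lemma}

\begin{proof}
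Fix coprime integers $a$ and $b$, each a product of ten distinct primes
congruent to $1$ modulo $4$, and let $q>q_0:=ab$. The Legendre symbol is
multiplicative, so some $e\in\{a,b,ab\}$ is a nonzero square modulo $q$. Then
$K_0=\Q(\sqrt e)$ has discriminant $e$ and a prime $\mathfrak q_0$ with residue
field $\F_q$.

Let $G$ be the group in Shafarevich's theorem. The square roots of the prime
factors of $e$ generate the genus field of $K_0$. This field is totally real and
unramified over $K_0$, with elementary abelian Galois group of rank at least
$9$. So $g(G)\ge9$.

Let $\bar G$ be the quotient of $G$ by the closed normal subgroup generated by a
Frobenius element at $\mathfrak q_0$. Adding one relation lowers $g$ by at most
one and raises $r-g$ by at most one. Hence $g(\bar G)\ge8$ and
\[
 r(\bar G)\le g(\bar G)+3\le g(\bar G)^2/4 .
\]
So $\bar G$ is infinite. It therefore has finite $2$-group quotients of
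arbitrarily large order, and hence an open subgroup of index $m/2$.

Let $K$ be the fixed field of this subgroup. It is totally real of degree $m$,
and $\mathfrak q_0$ splits completely in it. Since $K/K_0$ is unramified,
$\disc K=e^{m/2}\le(ab)^{m/2}$. Take $\rho=(ab)^{1/4}$.
\end{proof}

Let $K$ be such a field, with embeddings $\sigma_1,\dots,\sigma_m:K\to\R$. Put
\[
 \|\alpha\|=\max_j|\sigma_j(\alpha)|,\qquad
 B(R)=\{\alpha\in\OK:\|\alpha\|<R\}.
\]
If $0\ne\alpha\in\OK$, then
$|\mathrm N_{K/\Q}(\alpha)|=\prod_j|\sigma_j(\alpha)|\ge1$, so $\|\alpha\|\ge1$.

The image of $\OK$ in $\R^m$ is a lattice of covolume $\sqrt{\disc K}\le\rho^m$.
By averaging, some translate of $[0,R)^m$ contains at least $(R/\rho)^m$ lattice
points. Subtracting one of these points from all of them gives
\begin{equation}\label{eq:count}
 |B(R)|\ge(R/\rho)^m\qquad(R>0).
\end{equation}

\subsection{Digits as slopes}

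Fix $d\ge2$ and write $k=d-1$.

\begin{proposition}\label{prop:construction}
Let $K$ be as above and let $L\ge2$ be an integer. There is a set
$P\subset B(L^k)\times B(L^d)^k$ with
\begin{equation}\label{eq:size}
 |P|\ge\frac{L^{(d^2-1)m}}{11\,m\,L^{2k}\,(2\rho^2)^{km}},
\end{equation}
and a slope vector $\theta(p)\in B(L/2)^k$ for each $p\in P$, with the following
property. For distinct $p=(x,y)$ and $p'=(x',y')$ in $P$, the vector
\[
 E(p,p')=y'-y-(x'-x)\,\theta(p)
\]
is a nonzero element of $B(3L^d)^k$.
\end{proposition}

\begin{proof}
Define a linear form on $K^k$ by $h(v)=v_1+Lv_2+\dots+L^{k-1}v_k$. It is
injective on $B(L/2)^k$. Indeed, suppose that $h(\theta)=h(\theta')$ and that
$i$ is the first index with $\theta_i\ne\theta_i'$. Then
$\alpha=(\theta_i-\theta_i')/L$ is a nonzero element of $\OK$ with
$\|\alpha\|<1$, which is impossible. Also
$\|h(\theta)\|<\frac12(L+\dots+L^k)\le L^k$ for $\theta\in B(L/2)^k$.

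Let
\[
 P_0=\bigl\{(h(\theta),y):\theta\in B(L/2)^k,\ y\in B(L^d)^k\bigr\}.
\]
For $p=(x,y)\in P_0$, let $\theta(p)$ be the unique $\theta\in B(L/2)^k$ with
$h(\theta)=x$. By \eqref{eq:count} and the identity $k(d+1)=d^2-1$,
\[
 |P_0|\ge\Bigl(\frac L{2\rho}\Bigr)^{km}\Bigl(\frac{L^d}{\rho}\Bigr)^{km}
 =\frac{L^{(d^2-1)m}}{(2\rho^2)^{km}} .
\]

Put $Q(x,y)=x^2-2h(y)$. On $P_0$ we have
$\|Q\|\le L^{2k}+4L^{k-1}L^d=5L^{2k}$. So $\Tr_{K/\Q}Q$ is an integer of
absolute value at most $5mL^{2k}$, and it takes at most $11mL^{2k}$ values. Let
$P$ be a largest level set of $\Tr_{K/\Q}Q$ in $P_0$. Then \eqref{eq:size}
holds.

Let $p,p'\in P$. Each coordinate of $E=E(p,p')$ lies in $\OK$ and satisfies
\[
 \|E_i\|<2L^d+2L^k\cdot L/2=3L^d .
\]
Suppose that $E=0$, and put $t=x'-x$. Then $y'=y+t\,\theta(p)$. Since
$h(\theta(p))=x$,
\[
 Q(p')=(x+t)^2-2h(y)-2tx=Q(p)+t^2 .
\]
Taking traces gives $\sum_j\sigma_j(t)^2=0$. Hence $t=0$ and $p'=p$.
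\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $H=1/\delta$ in the Euclidean case and $H=q$ in the finite field case. By
enlarging $C_d$, we may assume that $H$ is large in terms of $d$. Choose a power
of two $m$ and an integer $L$ by
\[
 \sqrt{\log H}\le m<2\sqrt{\log H},\qquad
 L=\bigl\lfloor(H^{1/m}/3)^{1/d}\bigr\rfloor .
\]
Then $L\ge2$, and
\[
 (3L^d)^m\le H,\qquad L\ge\tfrac14H^{1/(md)},\qquad
 L^{2k}\le H^{2/m}\le e^{2\sqrt{\log H}} .
\]
Take $K$ of degree $m$ from Lemma~\ref{lem:fields}. In the Euclidean case, any
prime larger than $q_0$ may be used there. Take $P$ from
Proposition~\ref{prop:construction}. By \eqref{eq:size},
\[
 |P|\ge\frac{4^{-(d^2-1)m}\,H^{d-1/d}}{11\,m\,e^{2\sqrt{\log H}}\,(2\rho^2)^{km}}
 \ge H^{d-1/d}\exp\bigl(-C_d\sqrt{\log H}\bigr).
\]
It remains to turn $P$ into a configuration of the required kind.

\emph{The Euclidean case.} Write $\sigma=\sigma_1$. To $p=(x,y)\in P$, with
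$\theta=\theta(p)$, assign the point
\[
 p^*=(p_0^*,\dots,p_k^*)
 =\Bigl(\frac12+\frac{\sigma(x)}{2L^k},\
 \frac12+\frac{\sigma(y_1)}{2L^d},\ \dots,\
 \frac12+\frac{\sigma(y_k)}{2L^d}\Bigr)\in[0,1]^d .
\]
Let $\ell_p$ be the line through $p^*$ with direction
$(1,\sigma(\theta_1)/L,\dots,\sigma(\theta_k)/L)$.

Let $p'\in P$ be different from $p$, and choose a nonzero coordinate $E_i$ of
$E(p,p')$. Its norm has absolute value at least $1$, and its conjugates have
absolute value less than $3L^d$. So $|\sigma(E_i)|\ge(3L^d)^{1-m}$. The affine
function
\[
 (z_0,\dots,z_k)\longmapsto z_i-p_i^*-\frac{\sigma(\theta_i)}{L}\,(z_0-p_0^*)
\]
vanishes on $\ell_p$ and has gradient of length less than $3/2$. At $(p')^*$ it
takes the value $\sigma(E_i)/(2L^d)$. Therefore
\[
 \dist\bigl((p')^*,\ell_p\bigr)\ge\frac{|\sigma(E_i)|}{3L^d}
 \ge(3L^d)^{-m}\ge\delta .
\]
Thus $N_d(\delta)\ge|P|$.

\emph{The finite field case.} Let bars denote reduction modulo $\mathfrak q$. To
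$p\in P$ assign the point $\bar p\in\F_q^d$ and the line through $\bar p$ with
direction $(1,\overline{\theta(p)})$. This line contains $\overline{p'}$ if and
only if every coordinate of $E(p,p')$ lies in $\mathfrak q$. If $p'\ne p$, then
some coordinate satisfies
\[
 0<|\mathrm N_{K/\Q}(E_i)|<(3L^d)^m\le q .
\]
Every element of $\mathfrak q$ has norm divisible by $q$, so
$E_i\notin\mathfrak q$. Thus $\IM(d,q)\ge|P|$.
\end{proof}

\section{Proofs of Theorem \ref{thm:plane} and Corollary \ref{cor:heilbronn}}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Since $1/n\le\PL(n)\le\sqrt2$, we may assume that $n$ is large.

For the lower bound, let $C_2$ be the constant of Theorem~\ref{thm:lower} for
$d=2$, and put $\delta=n^{-2/3}\exp(-C_2\sqrt{\log n})$. For large $n$ we have
$\log(1/\delta)\le\log n$, so
\[
 N_2(\delta)\ge n\exp\bigl(\tfrac32C_2\sqrt{\log n}-C_2\sqrt{\log n}\bigr)\ge n .
\]
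Hence $\PL(n)\ge\delta$.

For the upper bound, let $C$ be the constant of Theorem~\ref{thm:upper}, and put
$\delta=(2C\log n/n)^{2/3}$. For large $n$ we have $1/n\le\delta\le1/2$, so
$N_2(\delta)\le C\delta^{-3/2}\log n=n/2$. Hence $\PL(n)\le\delta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:heilbronn}]
We follow the reduction in \cite{CPZ}, and may assume that $n\ge8$. Divide the
unit square into $\lfloor\sqrt{n/2}\rfloor^2\le n/2$ congruent squares. Pair off
the points within each square, leaving at most one point per square unpaired.
This gives at least $n/4$ disjoint pairs $\{p_i,p_i'\}$ with
$|p_i-p_i'|\le Cn^{-1/2}$.

Let $\ell_i$ be the line through $p_i$ and $p_i'$. By Theorem~\ref{thm:plane},
there are $i\ne j$ with $\dist(p_i,\ell_j)\le Cn^{-2/3}(\log n)^{2/3}$. The
triangle $p_ip_jp_j'$ has area at most $Cn^{-7/6}(\log n)^{2/3}$.
\end{proof}

\section{What remains open}

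Theorem~\ref{thm:plane} places $n^{2/3}\PL(n)$ between $e^{-C\sqrt{\log n}}$ and
$C(\log n)^{2/3}$. We do not know whether this quantity is bounded, or whether
it tends to zero.

For $d\ge3$ we prove no upper bound matching Theorem~\ref{thm:lower}. The
exponent $d-1/d$ is, however, the limit of the integer grid method of
\cite[Theorem 1.15]{HPVZ}. For $M\le N$, the grid $[M]\times[N]^{d-1}$ has
$MN^{d-1}$ points. It meets $O_d\bigl((N/M)^{d-1}N^{d-1}\bigr)$ lines with
integer slopes bounded by $N/M$. The smaller of these two numbers is always
$O_d(N^{d-1/d})$. We conjecture that $N_d(\delta)=\delta^{-d+1/d+o(1)}$ for
every $d\ge2$.

\begin{thebibliography}{99}

\bibitem{Al} N.~Alon, T.~F.~Bloom, W.~T.~Gowers, D.~Litt, W.~Sawin, A.~Shankar,
J.~Tsimerman, V.~Wang and M.~M.~Wood, \emph{Remarks on the disproof of the unit
distance conjecture}, arXiv:2605.20695.

\bibitem{Be} F.~A.~Behrend, \emph{On sets of integers which contain no three
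terms in arithmetical progression}, Proc. Nat. Acad. Sci. USA \textbf{32}
(1946), 331--332.

\bibitem{CS} L.~Chen and H.~Siedentop, \emph{Positivity of
$|p|^a|q|^b+|q|^b|p|^a$}, J. Funct. Anal. \textbf{264} (2013), 2817--2824.

\bibitem{CPZ} A.~Cohen, C.~Pohoata and D.~Zakharov, \emph{Lower bounds for
incidences}, Invent. Math. \textbf{240} (2025), 1045--1118.

\bibitem{CE} H.~Cohn and N.~Elkies, \emph{New upper bounds on sphere packings
I}, Ann. of Math. \textbf{157} (2003), 689--714.

\bibitem{HMR} F.~Hajir, C.~Maire and R.~Ramakrishna, \emph{Cutting towers of
number fields}, Ann. Math. Qu\'ebec \textbf{45} (2021), 321--345.

\bibitem{HPVZ} Z.~Hunter, C.~Pohoata, J.~Verstra\"ete and S.~Zhang, \emph{Large
point-line matchings and small Nikodym sets}, arXiv:2601.19879.

\bibitem{Ko} H.~Koch, \emph{Galois Theory of $p$-Extensions}, Springer, 2002.

\bibitem{LZ} A.~Logunov and D.~Zakharov, \emph{A fractal-like configuration of
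point-line pairs for the minimal distance problem}, arXiv:2511.10509.

\bibitem{MWZ} D.~Maldague, H.~Wang and D.~Zakharov, \emph{Heilbronn's triangle
problem in three dimensions}, arXiv:2510.26644.

\bibitem{Po} C.~Pohoata, \emph{The sharp exponent for the minimal distance
problem}, arXiv:2607.20422.

\end{thebibliography}

\end{document}
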